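\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{proposition}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}

\begin{document}
\title{B-coloring, codegrees, planar graphs, and subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A B-coloring of a graph is a proper edge-coloring in which every $4$-cycle receives four colors.
Stars and copies of $K_{2,t}$ show that at least $\max\{\Delta,2\Delta_2\}$ colors are needed, where $\Delta$ is the maximum degree and $\Delta_2$ is the maximum codegree.
Martin, Ruszink\'o and S\'ark\"ozy asked whether this number of colors, once it is large, suffices for planar graphs.
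We show that it does not, but that it falls short only by an additive constant: every planar graph has a B-coloring with $\max\{\Delta,2\Delta_2\}+O(1)$ colors.
More generally, a minor-closed family admits such a bound if and only if it omits $K_{3,t}$ for some $t$.
For graphs with no subdivision of a fixed graph, we also prove a similar bound when $K_{s+1,t}$ is forbidden as a subgraph, and we show that $\Delta$ colors suffice whenever $\Delta$ is at least a large constant times $\Delta_2$.
\end{abstract}

\section{Introduction}

Many problems about edge-coloring ask that certain small subgraphs be {\it rainbow}, meaning that their edges receive pairwise different colors.
In a {\it proper edge-coloring}, every path with two edges is rainbow.
In a {\it strong edge-coloring}, the paths with three edges are rainbow as well.
The two notions are far apart even for planar graphs.
A planar graph with large maximum degree $\Delta$ has a proper edge-coloring with $\Delta$ colors \cite{viz}, while a strong edge-coloring may need $4\Delta-4$ colors \cite{fsgt}.

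This paper concerns a notion between the two.
Gy\'arf\'as and S\'ark\"ozy \cite{gs} introduced it in connection with the $(7,4)$-problem of Brown, Erd\H{o}s and S\'os.
All graphs are finite, and they are simple unless we call them multigraphs.

\begin{dfn}
{\rm Two distinct edges of a graph $G$ {\it conflict} if they have a common end or lie on a common $4$-cycle.
A {\it B-coloring} of $G$ is a function with domain $E(G)$ that takes different values on any two conflicting edges.
We write $q_B(G)$ for the least number of colors in a B-coloring of $G$.}
\end{dfn}

Any two edges of a complete bipartite graph conflict, so $q_B(K_{s,t})=st$.
In particular, a planar graph with maximum degree $\Delta$ may need $2\Delta$ colors.
Gy\'arf\'as, Martin, Ruszink\'o and S\'ark\"ozy \cite{gmrs} proved that $2\Delta+8$ colors suffice for planar graphs.
They conjectured that for large $\Delta$ the right bounds are $2\Delta$ for planar graphs and $\Delta$ for outerplanar graphs.
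Both statements are now known; see \cite{mrs,vuo} and the references there.

The gap between these two bounds is caused by pairs of vertices with many common neighbors.
For an integer $s \geq 2$, let $\Delta_s(G)$ be the largest number of common neighbors of $s$ distinct vertices of $G$, where $\Delta_s(G)=0$ if $|V(G)|<s$.
So $\Delta_2(G)$ is the {\it maximum codegree} of $G$.
Writing $\Delta(G)$ for the maximum degree, we have
\begin{equation} \label{eq:lower}
q_B(G) \geq \max\{\Delta(G),2\Delta_2(G)\}.
\end{equation}

Upper bounds involving the codegree were obtained by Vuolo \cite{vuo} for planar graphs, and by Hu, Kong and Wang \cite{hkw} for graphs with bounded degeneracy.
Jiang \cite{jia} proved that $q_B(G) \leq \Delta(G)+\Delta_2(G)$ for every planar graph $G$ with $\Delta(G)>428$, and determined $q_B(G)$ for planar graphs whose maximum degree is large compared with their codegree.
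The bound $\Delta+\Delta_2$ is close to \eqref{eq:lower} when $\Delta_2/\Delta$ is close to $0$ or $1$.
When $\Delta=2\Delta_2$, it exceeds \eqref{eq:lower} by a factor of $3/2$.
Our aim is to close this gap over the whole range.

\subsection{Our results}

Martin, Ruszink\'o and S\'ark\"ozy asked whether \eqref{eq:lower} is eventually an equality for planar graphs.

\begin{question}[{\cite[Section 5]{mrs}}] \label{que:mrs}
Is there a constant $c$ such that every planar graph $G$ satisfies $q_B(G) \leq \max\{\Delta(G),2\Delta_2(G),c\}$?
\end{question}

As stated, the question has a negative answer for a simple reason: the $2t+1$ edges of $K_{1,1,t}$ pairwise conflict.
One might hope to repair it by increasing the term $2\Delta_2(G)$ slightly.
The following proposition shows that this is not enough.

\begin{proposition} \label{prop:lower_intro}
For every positive integer $t$, there exists a planar graph $G$ with $\Delta(G)=3t+3$, $\Delta_2(G)=t+2$ and $q_B(G) \geq \Delta(G)+2$.
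\end{proposition}

So both terms in \eqref{eq:lower} need an additive correction.
Our main result states that a bounded correction suffices.

\begin{theorem} \label{thm:planar_intro}
There exists a constant $c$ such that every planar graph $G$ satisfies
$$q_B(G) \leq \max\{\Delta(G),2\Delta_2(G)\}+c.$$
\end{theorem}

Together with \eqref{eq:lower}, this determines $q_B(G)$ up to an additive constant for every planar graph $G$.
Our proof gives $c=26624$, which we have not tried to optimize.

The same holds for graphs embeddable in any fixed surface.
In fact, we can tell exactly which minor-closed families have this property.

\begin{theorem} \label{thm:minor_intro}
Let $\F$ be a minor-closed family.
Then the following are equivalent.
\begin{enumerate}
\item There exists $c$ such that $q_B(G) \leq \max\{\Delta(G),2\Delta_2(G)\}+c$ for every $G \in \F$.
\item There exists a positive integer $t$ such that $K_{3,t} \notin \F$.
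\end{enumerate}
\end{theorem}

Theorem \ref{thm:minor_intro} follows from a result about graphs that exclude a subdivision.
Define $\lambda_2=2$, and $\lambda_s=3(s-1)$ for $s \geq 3$.

\begin{theorem} \label{thm:topo_intro}
For every graph $H$ and every integer $s \geq 2$, there exists $c$ such that every graph $G$ containing no subdivision of $H$ satisfies
$$q_B(G) \leq \max\{\Delta(G),\lambda_s\Delta_2(G)\}+c\,(\Delta_{s+1}(G)+1).$$
\end{theorem}

The last term is bounded if $G$ has no $K_{s+1,t}$ subgraph for a fixed $t$.
The graphs $K_{s,t}$ show that $\lambda_s$ cannot be replaced by a number smaller than $s$.
So $\lambda_2$ is optimal, and every $\lambda_s$ is within a factor of $3$ of optimal.

With a coefficient that depends on $H$, the additive term can be removed.
This extends the exact result of Jiang \cite{jia} from planar graphs to all proper minor-closed families, apart from the value of the threshold.

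\begin{theorem} \label{thm:exact_intro}
For every graph $H$, there exists $c$ such that every graph $G$ that contains no subdivision of $H$ and has $\Delta(G) \geq c\,(\Delta_2(G)+1)$ satisfies $q_B(G)=\Delta(G)$.
\end{theorem}

We outline the proof of Theorem \ref{thm:planar_intro}.
We order the vertices and assign each edge to its earlier end.
The conflicts that determine the leading term form the line graph of a bipartite multigraph, so K\H{o}nig's theorem colors them with $\max\{\Delta,2\Delta_2\}$ colors.
Each vertex then permutes the colors of its own edges to avoid the remaining conflicts.
A single vertex may recolor many edges, but this is done so that each later vertex is disturbed only a bounded number of times.
In the end each vertex has a bounded number of edges left over, and all these edges can be colored with a bounded number of new colors.

Section \ref{sec:lower} contains the construction for Proposition \ref{prop:lower_intro}.
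In Section \ref{sec:order}, we classify conflicts with respect to a vertex ordering and treat graphs with small codegree.
The recoloring argument is given in Section \ref{sec:core}.
We deduce Theorems \ref{thm:planar_intro}--\ref{thm:exact_intro} in Section \ref{sec:topo} and list some questions in Section \ref{sec:remarks}.

\section{A lower bound} \label{sec:lower}

The following proposition implies Proposition \ref{prop:lower_intro}.

\begin{proposition}
Let $t$ be a positive integer.
Let $G$ be obtained from the complete graph on $\{z_1,z_2,z_3,z_4\}$ by adding, for each pair $\{i,j\}$, a set $S_{ij}$ of $t$ new vertices whose neighbors are $z_i$ and $z_j$.
Then $G$ is planar, $\Delta(G)=3t+3$, $\Delta_2(G)=t+2$ and $q_B(G) \geq 3t+5$.
\end{proposition}

\begin{pf}
The vertices of $S_{ij}$ can be drawn next to the edge $z_iz_j$ in a plane drawing of $K_4$, so $G$ is planar.
Each $z_i$ has degree $3t+3$, any two of them have $t+2$ common neighbors, and all other vertices have degree $2$.
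This gives the values of $\Delta(G)$ and $\Delta_2(G)$.

Consider a B-coloring of $G$ with $q$ colors, and let $\alpha$ be the color of $z_1z_2$.
The six edges of the $K_4$ pairwise conflict, so they have different colors.
If $p \in S_{13} \cup S_{23}$, then $z_3p$ and $z_1z_2$ lie on a $4$-cycle with vertex-set $\{z_1,z_2,z_3,p\}$.
Hence an edge of color $\alpha$ incident with $z_3$ has its other end in $S_{34}$.
The same holds for $z_4$.
But the edges between $\{z_3,z_4\}$ and $S_{34}$ pairwise conflict.
So $\alpha$ is missing at one of $z_3$ and $z_4$.

By symmetry, each of the six colors on the $K_4$ is missing at some $z_i$.
Exactly $q-(3t+3)$ colors are missing at each $z_i$.
Thus $4(q-(3t+3)) \geq 6$, and $q \geq 3t+5$.
\end{pf}

\section{Vertex orderings and conflicts} \label{sec:order}

Let $G$ be a graph, and let $<$ be a linear order on $V(G)$.
For a vertex $x$, let $N^-(x)$ be the set of neighbors $u$ of $x$ with $u<x$.
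Let $R(x)$ be the set of vertices $u<x$ such that either $u$ is adjacent to $x$, or $u$ and $x$ have a common neighbor $y$ with $y>x$.
So $N^-(x) \subseteq R(x)$.
For a positive integer $w$, we call $<$ a {\it $w$-ordering} if $|R(x)| \leq w-1$ for every $x \in V(G)$.
The least $w$ for which $G$ has a $w$-ordering is the {\it strong $2$-coloring number} of $G$.
This parameter goes back to Chen and Schelp \cite{cs} and to Kierstead and Yang \cite{ky}.

When an order is given, we denote an edge $uv$ with $u<v$ by $(u,v)$, and we call $u$ its {\it tail} and $v$ its {\it head}.
Let $E_x$ be the set of edges with tail $x$.

\begin{lemma} \label{lemma:types}
Let $(u,v)$ and $(x,y)$ be conflicting edges with $u<x$.
Then $u \in R(x)$, and at least one of the following holds.
\begin{itemize}
\item[(C1)] $v=x$.
\item[(C2)] $uy \in E(G)$ and $vx \in E(G)$.
\item[(C3)] $ux \in E(G)$ and $vy \in E(G)$.
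\end{itemize}
\end{lemma}

\begin{pf}
Since $u<x<y$, we have $u \notin \{x,y\}$.
So if the two edges have a common end, then either $v=x$ and (C1) holds, or $v=y$ and (C2) holds.
Otherwise they are opposite edges of a $4$-cycle, and (C2) or (C3) holds.
In cases (C1) and (C3), $u$ is adjacent to $x$.
In case (C2), $y$ is a common neighbor of $u$ and $x$ with $y>x$.
Hence $u \in R(x)$.
\end{pf}

If the codegree is small, then the sets $E_x$ can be colored one after another.

\begin{lemma} \label{lemma:exact}
If $G$ has a $w$-ordering and $\Delta(G) \geq w(4\Delta_2(G)+1)$, then $q_B(G)=\Delta(G)$.
\end{lemma}

\begin{pf}
Write $\Delta=\Delta(G)$ and $\Delta_2=\Delta_2(G)$.
By \eqref{eq:lower}, it suffices to find a B-coloring with $\Delta$ colors.
Let $x$ be a vertex, and assume that the edges with tail less than $x$ have been colored so that conflicting edges have different colors.
We extend the coloring to $E_x$.

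The edges with head $x$ are already colored, with different colors.
Let $A$ be the set of the other $n=\Delta-|N^-(x)|$ colors.
Then $|E_x| \leq n$ and $n \geq 4w\Delta_2$.
Call a pair $(f,\alpha) \in E_x \times A$ {\it bad} if $f$ conflicts with an edge of color $\alpha$.
Since $\alpha \in A$, the head of such an edge is not $x$, so the conflict satisfies (C2) or (C3).

Fix $f=(x,y)$.
If $(u,v)$ makes a pair containing $f$ bad, then $u \in R(x)$, and $v$ is a common neighbor of $u$ and $x$, or of $u$ and $y$.
So $f$ is in at most $2w\Delta_2$ bad pairs.
Now fix $\alpha \in A$.
At most $w$ edges of color $\alpha$ have their tail in $R(x)$.
If one of them, say $(u,v)$, conflicts with $(x,y)$, then $y$ is a common neighbor of $x$ and $u$, or of $x$ and $v$.
So $\alpha$ is in at most $2w\Delta_2$ bad pairs.

Add $n-|E_x|$ dummy elements to $E_x$, none of which is in a bad pair.
The pairs that are not bad form a bipartite graph with $n$ vertices on each side and minimum degree at least $n/2$.
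By Hall's theorem, it has a perfect matching.
This matching gives the extension.
\end{pf}

\section{Reduction to a core} \label{sec:core}

In this section we isolate the conflicts that determine $q_B(G)$ up to an additive error.

Let $G$ be a graph with a linear order on its vertices, and let $s \geq 2$ be an integer.
For a vertex $v$, let $N_s(v)$ consist of the $\min\{s,|N^-(v)|\}$ smallest elements of $N^-(v)$.
An edge $(u,v)$ is {\it regular} if $u \in N_s(v)$.
The {\it $s$-core} of $G$ is the graph whose vertices are the regular edges, in which distinct regular edges $(u,v)$ and $(x,y)$ are adjacent if and only if
\begin{itemize}
\item $u=x$, or
\item $u \in N_s(y)$ and $x \in N_s(v)$.
\end{itemize}

We will turn a proper coloring of the $s$-core into a B-coloring of $G$ by permuting the colors inside each $E_x$.
The permutations come from the next lemma.
A family of sets is {\it laminar} if any two of its members are disjoint or nested.

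\begin{lemma} \label{lemma:laminar}
Let $\LL$ be a laminar family of subsets of a finite set $F$, and let $b$ be a nonnegative integer.
Let $A \subseteq F \times F$ be such that $A \cap (X \times Y) \neq \emptyset$ for all $X,Y \subseteq F$ with $|X|=|Y|>b$.
Then there exist $D \subseteq F$ and an injection $\pi: D \rightarrow F$ such that
\begin{enumerate}
\item for every $f \in D$, we have $(f,\pi(f)) \in A$, and some member of $\LL$ contains both $f$ and $\pi(f)$, and
\item for every $L \in \LL$, all but at most $b$ elements $f$ of $L$ satisfy $f \in D$ and $\pi(f) \in L$.
\end{enumerate}
\end{lemma}

\begin{pf}
Start with $D=\emptyset$, and process the members of $\LL$ in nondecreasing order of size.
While processing $L$, we only create pairs $(f,\pi(f))$ in $A \cap (L \times L)$.
Every member processed before $L$ is contained in $L$ or disjoint from $L$.
So each pair created so far has both or neither of its entries in $L$.
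Hence $X=L-D$ and $Y=L-\pi(D)$ have the same size.
As long as this size exceeds $b$, choose $(f,f') \in A \cap (X \times Y)$, add $f$ to $D$, and set $\pi(f)=f'$.
When we stop, Statement 2 holds for $L$, and it remains true because no pair is ever changed.
Statement 1 holds by construction.
\end{pf}

\begin{lemma} \label{lemma:reduction}
Let $s \geq 2$ be an integer.
Let $G$ be a graph with a $w$-ordering, and let $K$ be its $s$-core.
Then
$$q_B(G) \leq \chi(K)+2w^{s+1}\Delta_{s+1}(G)+6w^{s+2}.$$
\end{lemma}

\begin{pf}
Let $\phi$ be a proper coloring of $K$ with $\chi(K)$ colors, and let $b=3w^2$.
For each vertex $x$, let $F_x$ be the set of regular edges in $E_x$, and let $I_x=E_x-F_x$.
Since $F_x$ is a clique in $K$, $\phi$ is injective on $F_x$.

If $(x,y) \in I_x$, then $N_s(y)$ consists of exactly $s$ vertices, all smaller than $x$.
So $N_s(y) \subseteq R(x)$, and $y$ is a common neighbor of the $s+1$ vertices in $N_s(y) \cup \{x\}$.
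Hence
\begin{equation} \label{eq:irregular}
|I_x| \leq \binom{w}{s}\Delta_{s+1}(G).
\end{equation}
We will also use that, for every $j \geq 0$, the set $R(x)$ has at most $(|R(x)|+1)^j \leq w^j$ subsets of size at most $j$.

For a vertex $x$ and a set $P \subseteq V(G)$ with $x \in P$, define
$$F_x(P)=\{(x,y) \in F_x: P \text{ is an initial segment of } N_s(y)\}.$$
Let $\LL_x$ be the family of all the sets $F_x(P)$ with $x \in P$.
If $F_x(P)$ and $F_x(P')$ intersect, then one of $P$ and $P'$ is an initial segment of the other, so $F_x(P)$ and $F_x(P')$ are nested.
Thus $\LL_x$ is laminar.

\medskip
\noindent{\it Step 1: permuting the colors.}
For each vertex $x$ in increasing order, we define a set $D_x \subseteq F_x$ and an injection $\pi: D_x \rightarrow F_x$, and we set $\psi(f)=\phi(\pi(f))$ for every $f \in D_x$.
So $\psi$ will be injective on each $D_x$.

Assume that this has been done for all vertices smaller than $x$.
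We say that a color $\alpha$ is {\it blocked} at an edge $(x,y) \in F_x$ if there exist $u<x$ and an edge $e=(u,v) \in D_u$ with $\psi(e)=\alpha$ such that
\begin{itemize}
\item[(B1)] $v \in N^-(x) \cup N^-(y)$, or
\item[(B2)] $u \in N^-(x)$ and $y \in N^-(v)$.
\end{itemize}
Every vertex is the head of at most $w$ edges.
So at most $2w^2$ colors are blocked at a given edge because of (B1).
For a given color $\alpha$, at most $w$ edges $e=(u,v)$ satisfy $u \in N^-(x)$ and $\psi(e)=\alpha$, and $|N^-(v)| \leq w$ for each of them.
So $\alpha$ is blocked at no more than $w^2$ edges of $F_x$ because of (B2).

Let $A$ be the set of pairs $(f,f') \in F_x \times F_x$ such that $\phi(f')$ is not blocked at $f$.
Let $X,Y \subseteq F_x$ with $|X|=|Y|>b$.
Since $\phi$ is injective on $F_x$, the number of pairs in $(X \times Y)-A$ is at most $2w^2|X|+w^2|Y|<|X||Y|$.
Hence Lemma \ref{lemma:laminar} applies to $F_x$, $\LL_x$, $b$ and $A$.
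It gives $D_x$ and $\pi$ with the following properties.
\begin{itemize}
\item[(i)] For every $f \in D_x$, the color $\psi(f)$ is not blocked at $f$.
\item[(ii)] For every $f \in D_x$, there exists $P$ with $x \in P$ and $f,\pi(f) \in F_x(P)$.
\item[(iii)] For every $P$ with $x \in P$, all but at most $b$ edges $f \in F_x(P)$ satisfy $f \in D_x$ and $\pi(f) \in F_x(P)$.
\end{itemize}

Every edge $(x,y) \in F_x$ belongs to $F_x(P)$ for $P=\{z \in N_s(y): z \leq x\}$.
Here $P-\{x\}$ is a subset of $R(x)$ of size at most $s-1$.
So (iii) implies
\begin{equation} \label{eq:unmatched}
|F_x-D_x| \leq w^{s-1}b.
\end{equation}

\medskip
\noindent{\it Step 2: discarding a few edges at each vertex.}
For each vertex $x$, let $Y_x$ be the set of edges $e=(u,v)$ such that
\begin{itemize}
\item $u<x$, $e \in D_u$ and $x \in N^-(v)$, and
\item $x \notin N_s(v')$, where $v'$ is the head of $\pi(e)$.
\end{itemize}
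We bound $|Y_x|$.
Let $e=(u,v) \in Y_x$.

Suppose first that $x \notin N_s(v)$.
Then $(x,v) \in I_x$.
Each vertex is the head of at most $s$ regular edges, so there are at most $s|I_x|$ such edges $e$.

Now suppose that $x \in N_s(v)$, and let $P=\{z \in N_s(v): z \leq x\}$.
Then $u,x \in P$ and $e \in F_u(P)$.
The definition of $Y_x$ gives $\pi(e) \notin F_u(P)$.
So by (iii), at most $b$ edges $e$ yield the same pair $(u,P)$.
Since $v>x$ is adjacent to every vertex of $P$, we have $P-\{x\} \subseteq R(x)$.
So there are at most $w$ choices for $u$, and then at most $w^{s-2}$ choices for $P-\{u,x\}$.
Therefore
\begin{equation} \label{eq:Y}
|Y_x| \leq s|I_x|+w^{s-1}b.
\end{equation}

Define
$$U_x=(E_x-D_x) \cup \{f \in D_x: \psi(f) \in \psi(Y_x)\} \quad\text{and}\quad p=2w^s\Delta_{s+1}(G)+6w^{s+1}.$$
Recall that $\psi$ is injective on $D_x$.
Since $(s+1)\binom{w}{s} \leq 2w^s$, it follows from \eqref{eq:irregular}, \eqref{eq:unmatched} and \eqref{eq:Y} that
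$$|U_x| \leq (s+1)|I_x|+2w^{s-1}b \leq p.$$

Let $U=\bigcup_{x \in V(G)}U_x$.
We claim that $\psi$ gives different colors to any two conflicting edges in $E(G)-U$.
Suppose that $e=(u,v)$ and $f=(x,y)$ are conflicting edges in $E(G)-U$ with $\psi(e)=\psi(f)$.
Then $u \neq x$, and we may assume $u<x$.
We apply Lemma \ref{lemma:types}.

If (C1) holds, then $v \in N^-(y)$, which is (B1).
If (C3) holds, then $u \in N^-(x)$, and either $v \in N^-(y)$ or $y \in N^-(v)$, so (B1) or (B2) holds.
If (C2) holds and $v<x$, then $v \in N^-(x)$, which is (B1).
Each of these cases contradicts (i).

Hence (C2) holds and $v>x$.
That is, $u \in N^-(y)$ and $x \in N^-(v)$.
Write $\pi(e)=(u,v')$ and $\pi(f)=(x,y')$.
Since $f \notin U_x$ and $\psi(f)=\psi(e)$, we have $e \notin Y_x$, so $x \in N_s(v')$.
Since $f$ is regular, $u \in N^-(y)$ and $u<x$, we have $u \in N_s(y)$.
By (ii), $N_s(y)$ and $N_s(y')$ have a common initial segment containing $x$.
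This segment also contains $u$, so $u \in N_s(y')$.
Thus $\pi(e)$ and $\pi(f)$ are adjacent in $K$.
But $\phi(\pi(e))=\psi(e)=\psi(f)=\phi(\pi(f))$, a contradiction.
The claim follows.

\medskip
\noindent{\it Step 3: coloring the discarded edges.}
By coloring the vertices greedily in increasing order, we obtain $\gamma: V(G) \rightarrow \{1,\dots,w\}$ with $\gamma(u) \neq \gamma(x)$ whenever $u \in R(x)$.
Take $w$ pairwise disjoint sets $C_1,\dots,C_w$, each consisting of $p$ new colors.
For each vertex $x$, give the edges of $U_x$ distinct colors from $C_{\gamma(x)}$.
By Lemma \ref{lemma:types}, two conflicting edges of $U$ with different tails take their colors from different sets $C_i$.
So, keeping $\psi$ on $E(G)-U$, we obtain a B-coloring of $G$ with at most $\chi(K)+wp$ colors, as required.
\end{pf}

\section{Planar graphs, minors and subdivisions} \label{sec:topo}

It remains to color the core.
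For $s=2$ we use K\H{o}nig's theorem \cite{kon} that every bipartite multigraph with maximum degree at most $k$ has a proper edge-coloring with $k$ colors.
For $s \geq 3$ we use the following form of Haxell's bound on the strong chromatic number.\footnote{Haxell \cite{hax} proved the bound $3d-1$. It passes to all larger $k$ by a result of Fellows \cite{fel}. Parts of size less than $k$ are handled by adding isolated vertices.}

\begin{theorem}[\cite{hax}] \label{thm:haxell}
Let $J$ be a graph with maximum degree at most $d$, and let $k \geq 3d$ be a positive integer.
For every partition of $V(J)$ into parts of size at most $k$, there exists a proper $k$-coloring of $J$ that is injective on each part.
\end{theorem}

\begin{lemma} \label{lemma:core}
Let $s \geq 2$ be an integer, and let $K$ be the $s$-core of a graph $G$ with respect to any linear order.
Then $\chi(K) \leq \max\{\Delta(G),\lambda_s\Delta_2(G)\}$.
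\end{lemma}

\begin{pf}
We may assume that $G$ has an edge.

Suppose that $s=2$.
Two regular edges $(u,v)$ and $(x,y)$ with $u \neq x$ are adjacent in $K$ if and only if $N_2(v)=N_2(y)=\{u,x\}$.
We build a bipartite multigraph $M$ with $V(G)$ as one side.
The other side contains a vertex $m_P$ for each $2$-element subset $P$ of $V(G)$.
For each regular edge $(u,v)$, we add an edge from $u$ to $m_{N_2(v)}$ if $|N_2(v)|=2$, and an edge from $u$ to a new vertex of degree one otherwise.
Then $K$ is the line graph of $M$.
Each vertex in $V(G)$ has degree at most $\Delta(G)$ in $M$.
Each $m_P$ has degree at most $2\Delta_2(G)$, since at most $\Delta_2(G)$ vertices $v$ satisfy $N_2(v)=P$ and each of them contributes two edges.
So K\H{o}nig's theorem gives the bound.

Now suppose that $s \geq 3$.
Partition $V(K)$ according to tails, so that each part has size at most $\Delta(G)$.
Let $J$ be obtained from $K$ by deleting the edges inside the parts.
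If $(x,y)$ is a neighbor of $(u,v)$ in $J$, then $x \in N_s(v)-\{u\}$, and $y$ is a common neighbor of $u$ and $x$.
So $J$ has maximum degree at most $(s-1)\Delta_2(G)$.
Theorem \ref{thm:haxell} with $k=\max\{\Delta(G),3(s-1)\Delta_2(G)\}$ gives a proper $k$-coloring of $K$.
\end{pf}

Lemmas \ref{lemma:reduction} and \ref{lemma:core} combine into the following general bound.

\begin{theorem} \label{thm:general}
If $G$ has a $w$-ordering and $s \geq 2$ is an integer, then
$$q_B(G) \leq \max\{\Delta(G),\lambda_s\Delta_2(G)\}+2w^{s+1}\Delta_{s+1}(G)+6w^{s+2}.$$
\end{theorem}

To apply it, we need two known results about orderings.

\begin{theorem}[Dvo\v{r}\'ak, Kabela and Kaiser \cite{dkk}] \label{thm:dkk}
Every planar graph has an $8$-ordering.
\end{theorem}

\begin{theorem}[see \cite{ky,zhu}] \label{thm:ky}
For every graph $H$, there exists $w$ such that every graph containing no subdivision of $H$ has a $w$-ordering.
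\end{theorem}

Here is Theorem \ref{thm:planar_intro} with an explicit constant.

\begin{corollary}
Every planar graph $G$ satisfies $q_B(G) \leq \max\{\Delta(G),2\Delta_2(G)\}+26624$.
\end{corollary}

\begin{pf}
Since $G$ has no $K_{3,3}$ subgraph, $\Delta_3(G) \leq 2$.
By Theorem \ref{thm:dkk}, we may apply Theorem \ref{thm:general} with $s=2$ and $w=8$.
The additive term is at most $2 \cdot 8^3 \cdot 2+6 \cdot 8^4=26624$.
\end{pf}

The next corollary contains Theorems \ref{thm:topo_intro} and \ref{thm:exact_intro}.

\begin{corollary} \label{cor:topo}
For every graph $H$, there exists $w$ such that the following hold for every graph $G$ containing no subdivision of $H$.
\begin{enumerate}
\item $q_B(G) \leq \max\{\Delta(G),\lambda_s\Delta_2(G)\}+6w^{s+2}(\Delta_{s+1}(G)+1)$ for every integer $s \geq 2$.
\item If $\Delta(G) \geq 4w(\Delta_2(G)+1)$, then $q_B(G)=\Delta(G)$.
\end{enumerate}
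\end{corollary}

\begin{pf}
Take $w$ from Theorem \ref{thm:ky}.
Statement 1 follows from Theorem \ref{thm:general}, and Statement 2 follows from Lemma \ref{lemma:exact}.
\end{pf}

Finally, we prove Theorem \ref{thm:minor_intro} in the following equivalent form.

\begin{corollary}
Let $\F$ be a minor-closed family.
Then $q_B(G)-\max\{\Delta(G),2\Delta_2(G)\}$ is bounded over all $G \in \F$ if and only if $K_{3,t} \notin \F$ for some $t$.
\end{corollary}

\begin{pf}
For $t \geq 3$, we have $\Delta(K_{3,t})=\Delta_2(K_{3,t})=t$ and $q_B(K_{3,t})=3t$.
So the difference is unbounded if $\F$ contains every $K_{3,t}$.

Conversely, assume $K_{3,t} \notin \F$, and let $G \in \F$.
Then $G$ contains no subdivision of $K_{3,t}$.
In particular, $\Delta_3(G) \leq t-1$.
So the difference is bounded, by Statement 1 of Corollary \ref{cor:topo} with $H=K_{3,t}$ and $s=2$.
\end{pf}

\section{Concluding remarks} \label{sec:remarks}

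We have not determined the best constant in Theorem \ref{thm:planar_intro}.
Proposition \ref{prop:lower_intro} shows that it is at least $2$, even if only graphs of large maximum degree are considered.

\begin{question}
Does every planar graph $G$ with sufficiently large maximum degree satisfy $q_B(G) \leq \max\{\Delta(G),2\Delta_2(G)\}+2$?
\end{question}

Our results separate two thresholds for planar graphs.
By Theorem \ref{thm:planar_intro}, $\Delta+O(1)$ colors suffice as soon as $\Delta \geq 2\Delta_2$.
By Proposition \ref{prop:lower_intro}, $\Delta$ colors need not suffice when $\Delta=3\Delta_2-3$.
It would be interesting to know whether that example locates the second threshold.

\begin{question}
Is there a constant $c$ such that $q_B(G)=\Delta(G)$ for every planar graph $G$ with $\Delta(G) \geq 3\Delta_2(G)+c$?
\end{question}

For $s \geq 3$, the best coefficient in Theorem \ref{thm:topo_intro} lies between $s$ and $3(s-1)$.
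By Lemma \ref{lemma:reduction}, a positive answer to the following question would show that it equals $s$.

\begin{question}
Let $s \geq 3$.
Is the chromatic number of the $s$-core of a graph $G$ always at most $\max\{\Delta(G),s\Delta_2(G)\}$?
\end{question}

\end{document}
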